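\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Kidney Exchange without Randomization]{Kidney Exchange without Randomization: Two Impossibility Theorems for Three Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pairwise kidney exchange among hospitals that can withhold patient--donor pairs. A strategy-proof mechanism can secure half of the maximum number of transplants if it randomizes or if there are only two hospitals. Ashlagi, Fischer, Kash, and Procaccia conjectured that, with three or more hospitals, no deterministic strategy-proof mechanism secures any constant fraction. We prove the conjecture for all mechanisms that treat unconnected parts of the pool separately, as their own mechanisms do. We then let hospitals rearrange their internal exchanges and place no structural restriction on the mechanism. Every deterministic mechanism that remains truthful sometimes performs only a bounded number out of arbitrarily many exchanges that compete with nothing else in the pool. Truthfulness in this sense is therefore incompatible with non-wastefulness. Neither impossibility arises with two hospitals.
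\end{abstract}

\maketitle

\section{Introduction}

Kidney exchange programs pool incompatible patient--donor pairs from many hospitals. Each hospital decides which of its pairs to enroll, and it can arrange exchanges among the others on its own. Withholding matters in practice: in the United States, much of kidney exchange takes place inside hospitals, at a substantial cost in transplants \citep{agarwal2019}.

Which exchanges should a program select? It should give hospitals no reason to withhold pairs (\emph{strategy-proofness}). It should perform at least a fixed fraction of the transplants that are possible (a \emph{finite approximation ratio}), and ideally it should never leave two mutually compatible pairs unmatched (\emph{non-wastefulness}). Its treatment of a group of pairs should also not depend on pairs to which no chain of compatibilities connects them (\emph{separability}).

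For two hospitals, \citet{afkp} give a deterministic mechanism with all of these properties. It always performs at least half of the possible transplants, which is the best deterministic guarantee. For more hospitals, their \textsc{Mix-and-Match} mechanism divides the hospitals at random into two sides and forbids exchanges between different hospitals on the same side. The guarantee of one half then holds only in expectation, and an unlucky draw can forbid every exchange. They call the deterministic case the most enigmatic gap in their results. They conjecture that, with three or more hospitals, no deterministic strategy-proof mechanism has a constant approximation ratio. To our knowledge, the best published lower bound is still their two-hospital bound of~$2$, with or without separability.

We prove the conjecture for separable mechanisms: with three hospitals, none that is strategy-proof has a finite approximation ratio (Theorem~\ref{thm:separable}). The mechanism may use the names of pairs and hospitals, and it may break up internal exchanges whenever it likes. The result needs only a weak form of strategy-proofness, under which withheld pairs can be matched only with each other.

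Our second result drops separability. Instead, it lets a hospital rearrange its internal exchanges after seeing the outcome, while honoring all of its exchanges with other hospitals. We call a mechanism \emph{strongly strategy-proof} if withholding remains unprofitable. The mechanisms of \citet{afkp} meet this requirement (Proposition~\ref{prop:match}). Suppose that two hospitals have $m$ disjoint exchanges between them and nothing else, and that a third hospital has no pair compatible with any of theirs. For every deterministic strongly strategy-proof mechanism and every $m$, there is such a problem at which the number of these exchanges performed is below an absolute constant (Theorem~\ref{thm:waste}). Strong strategy-proofness is thus incompatible with non-wastefulness. It is also incompatible with a finite ratio unless a hospital with no connection to the others can affect their outcomes (Corollary~\ref{cor:waste}).

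We do not claim the conjecture for arbitrary mechanisms. In Theorem~\ref{thm:waste}, the third hospital has many internal exchanges, so the lost transplants can be a small share of the total. The two theorems show what a deterministic mechanism with a finite ratio would have to do: it would have to refuse uncontested transplants in one part of the pool on account of pairs in an unrelated part.

\textbf{Related Literature.} The pairwise model is due to \citet{rsu2005}. Roth, S\"onmez, and \"Unver also observed that efficiency conflicts with hospitals' incentives; see \citet{sonmezunver2013} and \citet{ashlagiroth2014}. Their example has an odd number of pairs, and each of two hospitals can get all of its own pairs matched by withholding. The last step of our proof of Theorem~\ref{thm:separable} uses this parity argument.

The closest paper is \citet{afkp}, whose model we use. They show that one natural extension of their two-hospital mechanism is manipulable with three hospitals, and they trace the failure to odd cycles of hospitals. We show that the obstruction applies to every separable mechanism. \citet{cfp2015} obtain a ratio of $3/2$ in expectation for two hospitals and prove lower bounds for randomized mechanisms. \citet{ek2015} study a derandomization of \textsc{Mix-and-Match} that gives up exact truthfulness.

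Other work obtains positive results from random compatibility graphs \citep{ashlagiroth2014,toulisparkes2015} or from credits across periods \citep{hajaj2015}. \citet{blom2022} study hospitals that can reject proposed exchanges and rematch internally. The rearrangement that we allow is more limited, since external exchanges cannot be rejected. When agents own edges instead of vertices and have no internal alternative, a deterministic strategy-proof $2$-approximation exists for any number of agents; see \citet{cembrano2026}.

\section{Model}

\subsection{Setup}
There are $n$ hospitals, each with its own infinite set of potential patient--donor pairs. A \textbf{problem} is a finite graph $G$ whose vertices are such pairs. An edge, or \textbf{exchange}, joins two pairs that can swap donors. Let $V_i$ be the set of vertices of hospital $i$, which may be empty, and let $G_i\coloneqq G[V_i]$. An edge is \textbf{internal} if its ends belong to the same hospital and \textbf{external} otherwise.

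An external edge is \textbf{uncontested} if it forms a connected component of $G$. A hospital is \textbf{isolated} if none of its vertices has an external edge. We write $\nu(G)$ for the size of a maximum matching of $G$.

\subsection{Matchings and Mechanisms}
For a matching $\mu$, let $V(\mu)$ be the set of vertices it covers. The \textbf{utility} of hospital $i$ is $u_i(\mu)\coloneqq|V(\mu)\cap V_i|$. Let $X_i(\mu)$ be the set of vertices of $i$ covered by external edges of $\mu$.

A \textbf{mechanism} $f$ selects a matching $f(G)$ for each problem $G$. Mechanisms are deterministic unless we say otherwise. If hospital $i$ \textbf{withholds} a set $H\subseteq V_i$, the mechanism selects $f(G-H)$.

\section{Desiderata for Mechanisms}

\subsection{Efficiency and Incentives}

\begin{definition}
A mechanism $f$ has a \textbf{finite approximation ratio} if there is a number $\alpha$ such that $\nu(G)\le\alpha|f(G)|$ for every $G$. It is \textbf{non-wasteful} if no edge of $G$ joins two vertices left unmatched by $f(G)$, for every $G$.
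\end{definition}

A non-wasteful mechanism has ratio at most $2$. The incentive axioms differ in what a hospital may do after the mechanism has run.

\begin{definition}
A mechanism $f$ is \textbf{weakly strategy-proof}, \textbf{strategy-proof}, or \textbf{strongly strategy-proof} if, respectively,
\begin{align*}
u_i(f(G))&\ge u_i(\mu)+2\nu(G[H]),\\
u_i(f(G))&\ge u_i(\mu)+2\nu\bigl(G_i-V(\mu)\bigr),\\
u_i(f(G))&\ge |X_i(\mu)|+2\nu\bigl(G_i-X_i(\mu)\bigr)
\end{align*}
for every problem $G$, hospital $i$, and $H\subseteq V_i$, where $\mu=f(G-H)$.
\end{definition}

In the first case, withheld pairs are matched only with each other. In the second, which is the definition of \citet{afkp}, they may also be matched with the hospital's unmatched enrolled pairs. In the third, the hospital honors its external exchanges and chooses its internal ones afresh. The second and third notions describe the same deviations when the program prescribes only external exchanges and leaves the rest to the hospitals. Each notion implies the preceding one.

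\subsection{Unrelated Parts of the Pool}

\begin{definition}
A mechanism $f$ is \textbf{separable} if $u_i(f(G))=u_i(f(G'))+u_i(f(G''))$ for every hospital $i$ whenever $G$ is the disjoint union of $G'$ and $G''$.
\end{definition}

No choice in $G'$ affects what is feasible in $G''$, and separability says that clearing the two together gives each hospital the same number of transplants as clearing them apart. Selecting a maximum matching and breaking ties by a fixed priority order over hospitals is separable. The next axiom is a much weaker consequence of separability.

\begin{definition}
A mechanism $f$ satisfies \textbf{irrelevance of isolated hospitals} if $u_i(f(G))=u_i(f(G-V_o))$ whenever $o$ is isolated in $G$ and $i\ne o$.
\end{definition}

\section{Incompatibility of the Desiderata}

\subsection{The Two-Sided Benchmark}
Divide the hospitals into two sides and fix a priority order over them. A matching is \textbf{admissible} if it contains a maximum matching of every $G_i$ and each of its external edges joins the two sides. The mechanism \textsc{Match} of \citet{afkp} selects a largest admissible matching, breaking ties by maximizing the hospitals' utilities in priority order. \textsc{Mix-and-Match} draws the two sides at random. \citet{afkp} prove that \textsc{Match} is strategy-proof, and their conclusion extends to rearrangement.

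\begin{proposition}\label{prop:match}
For any two sides and any priority order, \textsc{Match} is separable and strongly strategy-proof. If $n=2$ and the hospitals are on opposite sides, it is also non-wasteful.
\end{proposition}

The proof is in Appendix~\ref{app:match}. With three hospitals, two share a side, and \textsc{Match} refuses every exchange between them. The following example shows what can happen when exchanges are allowed between every two hospitals.

\begin{example}\label{ex:path}
Consider the path $a-b-c-a'$, where hospital $i$ owns $a$ and $a'$, hospital $j$ owns $b$, and hospital $o$ owns $c$. Select a maximum matching, breaking ties in favor of $j$, then $i$, then $o$. Hospital $i$ obtains one transplant by enrolling only $a$, none by enrolling only $a'$, and two by enrolling both. Enrolling $a$ occupies $b$ and thereby frees $c$ for $a'$. A single pair can thus be worth two transplants to its hospital.
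\end{example}

\subsection{Separable Mechanisms}

\begin{theorem}\label{thm:separable}
If $n\ge3$, no separable and weakly strategy-proof mechanism has a finite approximation ratio. Indeed, every such mechanism selects the empty matching at some problem that consists of a single external edge.
\end{theorem}

The proof, in Appendix~\ref{app:separable}, supposes that every single edge is selected. It considers contests in which two hospitals compete for one pair of the third. Among nine contests arranged in a cycle, two consecutive ones must be decided as in Example~\ref{ex:path}. We then make the pair that is worth two transplants available only if its hospital gives up an internal exchange. Giving it up also benefits a second hospital, and each of the two can withhold pairs to force its preferred outcome. Ramsey's theorem ensures that the contests have the same winners in all the problems compared.

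\subsection{Unrestricted Mechanisms}

\begin{theorem}\label{thm:waste}
Let $n\ge3$ and let $f$ be strongly strategy-proof. For every $m$, there is a problem consisting of $m$ uncontested exchanges between two hospitals, together with the pairs of an isolated third hospital, at which $f$ selects fewer than $45{,}000$ of the $m$ exchanges.
\end{theorem}

We have not optimized the constant. What matters is that it depends on neither $m$ nor $f$. By comparison, \textsc{Mix-and-Match} selects $m/2$ of these exchanges in expectation.

The proof, in Appendix~\ref{app:waste}, supposes that the conclusion fails. It first uses internal exchanges to encode preferences over sets of external exchanges. It then shows that a hospital can drop its exchanges with one partner and keep those with the other, up to a bounded error (Lemma~\ref{lem:shed}). Applied to claims of equal size, this property implies that some hospital has its small claims honored by both partners. Applied to claims of unequal size, it implies that no hospital does.

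\begin{corollary}\label{cor:waste}
Let $n\ge3$.
\begin{enumerate}[label=(\roman*)]
\item No strongly strategy-proof mechanism is non-wasteful.
\item No strongly strategy-proof mechanism that satisfies irrelevance of isolated hospitals has a finite approximation ratio.
\end{enumerate}
\end{corollary}

\begin{proof}
At the problem in Theorem~\ref{thm:waste}, a non-wasteful mechanism selects all $m$ exchanges. Under irrelevance of isolated hospitals, a mechanism with ratio $\alpha$ selects as many as it does without the third hospital, and hence at least $m/\alpha$. Both are impossible for large $m$.
\end{proof}

\section{Conclusion}

With two hospitals, a deterministic mechanism can be strongly strategy-proof, separable, and non-wasteful. With three, separable mechanisms cannot combine even weak strategy-proofness with a finite approximation ratio, and no mechanism combines strong strategy-proofness with non-wastefulness. The randomization in \textsc{Mix-and-Match} therefore cannot be removed while keeping its other properties. Our results do not determine the best ratio of deterministic mechanisms that let unrelated parts of the pool affect each other.

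\begin{thebibliography}{99}

\bibitem[Agarwal et~al.(2019)]{agarwal2019}
Agarwal, N., I. Ashlagi, E. Azevedo, C. R. Featherstone, and \"O. Karaduman (2019). Market failure in kidney exchange. \emph{American Economic Review} 109, 4026--4070.

\bibitem[Ashlagi et~al.(2015)]{afkp}
Ashlagi, I., F. Fischer, I. A. Kash, and A. D. Procaccia (2015). Mix and match: A strategyproof mechanism for multi-hospital kidney exchange. \emph{Games and Economic Behavior} 91, 284--296. Conference version in \emph{Proceedings of EC 2010}, 305--314; arXiv:1006.1881.

\bibitem[Ashlagi and Roth(2014)]{ashlagiroth2014}
Ashlagi, I., and A. E. Roth (2014). Free riding and participation in large scale, multi-hospital kidney exchange. \emph{Theoretical Economics} 9, 817--863.

\bibitem[Blom et~al.(2022)]{blom2022}
Blom, D., B. Smeulders, and F. C. R. Spieksma (2022). Rejection-proof kidney exchange mechanisms. arXiv:2206.11525.

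\bibitem[Caragiannis et~al.(2015)]{cfp2015}
Caragiannis, I., A. Filos-Ratsikas, and A. D. Procaccia (2015). An improved 2-agent kidney exchange mechanism. \emph{Theoretical Computer Science} 589, 53--60.

\bibitem[Cembrano et~al.(2026)]{cembrano2026}
Cembrano, J., M. Klimm, M. Knaack, and A. Merino (2026). Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278.

\bibitem[Esfandiari and Kortsarz(2015)]{ek2015}
Esfandiari, H., and G. Kortsarz (2015). Low-risk mechanisms for the kidney exchange game. arXiv:1507.02746.

\bibitem[Graham et~al.(1990)]{grs}
Graham, R. L., B. L. Rothschild, and J. H. Spencer (1990). \emph{Ramsey Theory}, 2nd ed. Wiley.

\bibitem[Hajaj et~al.(2015)]{hajaj2015}
Hajaj, C., J. P. Dickerson, A. Hassidim, T. Sandholm, and D. Sarne (2015). Strategy-proof and efficient kidney exchange using a credit mechanism. \emph{Proceedings of AAAI 2015}.

\bibitem[Roth et~al.(2005)]{rsu2005}
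Roth, A. E., T. S\"onmez, and M. U. \"Unver (2005). Pairwise kidney exchange. \emph{Journal of Economic Theory} 125, 151--188.

\bibitem[S\"onmez and \"Unver(2013)]{sonmezunver2013}
S\"onmez, T., and M. U. \"Unver (2013). Market design for kidney exchange. In \emph{The Handbook of Market Design}. Oxford University Press.

\bibitem[Toulis and Parkes(2015)]{toulisparkes2015}
Toulis, P., and D. C. Parkes (2015). Design and analysis of multi-hospital kidney exchange mechanisms using random graphs. \emph{Games and Economic Behavior} 91, 360--382.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:match}}\label{app:match}

Let $S$ be an initial segment of one side in the priority order, and let $R_S(G)$ be the largest total utility of $S$ over admissible matchings. We first show that the selected matching $\mu$ attains $R_S(G)$.

Suppose that an admissible $\mu'$ gives $S$ more. Then switching $\mu$ along some path component of $\mu\triangle\mu'$ raises the total utility of $S$. Both matchings are maximum inside each hospital, so every maximal run of internal edges on this path has even length. The switch therefore preserves admissibility. If the path has odd length, the switch enlarges $\mu$. Otherwise the path has an even number of external edges, so its ends lie on the same side. The switch then moves one transplant from a later hospital on that side to a hospital in $S$. Both cases contradict the choice of $\mu$.

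Hence $u_i(\mu)=R_{S\cup\{i\}}(G)-R_S(G)$, where $S$ consists of the predecessors of $i$ on its side. Both terms are additive over disjoint unions, which proves separability.

Suppose that $i$ withholds $H$, let $\mu'$ be the outcome, and put $X\coloneqq X_i(\mu')$. Since $S$ has no admissible exchange with $i$, its total utility under $\mu'$ is $R_S(G-H)=R_S(G)$. Replace the internal edges of $i$ in $\mu'$ by a maximum matching of $G_i-X$. Enlarge this matching to a maximum matching of $G_i$ along augmenting paths, deleting the external edge at any vertex of $X$ that becomes covered. No vertex of $i$ or of $S$ becomes unmatched, and the result is admissible for $G$. Thus
\[
R_{S\cup\{i\}}(G)\ge R_S(G)+|X|+2\nu(G_i-X),
\]
which is strong strategy-proofness.

With two hospitals on opposite sides, an edge between unmatched vertices would enlarge either a maximum internal matching or a largest admissible matching. This proves non-wastefulness.\qed

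\section{Proof of Theorem~\ref{thm:separable}}\label{app:separable}

Suppose that $f$ is separable and weakly strategy-proof and that it selects the edge at every problem consisting of one external edge. Only three hospitals have vertices in what follows.

The \textbf{shortfall} of a hospital at $G$ is the number of its vertices left unmatched by $f(G)$. By weak strategy-proofness, its shortfall at $G$ is at most its shortfall at $G-H$ plus the number of vertices missed by a maximum matching of $G[H]$. The sum of all shortfalls has the same parity as the number of vertices.

\subsection{Spiders and Contests}

A \textbf{spider} consists of a root $r$ and a number of \textbf{legs}, all owned by one hospital. A leg consists of two vertices $h,e$ with edges $rh$ and $he$, and $e$ is its \textbf{foot}. A spider has an odd number of vertices. After deleting the root or any one foot, it has a perfect matching.

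\begin{lemma}\label{lem:leaf}
Suppose that $G_i$ is a spider and that one of its feet, $e$, has exactly one external neighbor. Suppose that this neighbor is a foot of a spider $S$ that is a component of $G-V_i$. Then $i$ has shortfall zero at $G$.
\end{lemma}

\begin{proof}
At the problem induced by $S$ and $e$, the owner of $S$ can withhold everything except the neighbor of $e$. The withheld set has a perfect matching and the remaining edge is selected, so the owner's shortfall is zero. Since $S$ has an odd number of vertices, $e$ is matched at this problem. At $G$, hospital $i$ can withhold $V_i\setminus\{e\}$, which has a perfect matching. Then $S$ and $e$ form a component, and $e$ is matched by separability.
\end{proof}

Fix a large $N$ and write $[N]=\{1,\dots,N\}$. A \textbf{node} is a triple $(p,x,y)\in\mathbb Z_9\times[N]\times[N]$, with \emph{position} $p$, \emph{left label} $x$, and \emph{right label} $y$. Each node has its own spider, owned by hospital $p\bmod 3$, with one leg toward each node in positions $p-1$ and $p+1$. For any two nodes in adjacent positions, an external edge joins the feet of their legs toward each other. Unions of spiders below denote induced subgraphs of this graph.

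A \textbf{configuration} is a vector $\pi=(a_p,b_p)_{p\in\mathbb Z_9}\in[N]^{18}$. Let $S_p(\pi)$ be the spider formed by the root of node $(p,b_{p-1},a_{p+1})$ and its legs toward
\begin{itemize}
\item the nodes in position $p-1$ with right label at most $a_p$, and
\item the nodes in position $p+1$ with left label at most $b_p$.
\end{itemize}
Exactly one edge joins $S_p(\pi)$ and $S_{p+1}(\pi)$. No edge joins spiders of distinct nodes in nonadjacent positions.

\textbf{Contest $p$} at $\pi$ is the problem $S_{p-1}(\pi)\cup S_p(\pi)\cup S_{p+1}(\pi)$. Its three spiders have different owners. The middle owner has shortfall zero by Lemma~\ref{lem:leaf}. Each other owner has shortfall at most one, since it can withhold everything. The number of vertices is odd, so exactly one of these two has shortfall zero. We say that the \emph{left} or the \emph{right} side wins accordingly.

\subsection{Concluding the Proof}

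The product Ramsey theorem states that, for any dimension $d$ and any finite number of colors, if $N$ is large enough, then every coloring of $[N]^d$ is constant on some box $A_1\times\dots\times A_d$ with $|A_1|=\dots=|A_d|=3$ \citep[Chapter~5]{grs}. Color each configuration by the winning sides of its nine contests, and take such a box.

Since nine is odd, two consecutive contests $p$ and $p+1$ are won by the same side throughout the box. The construction is symmetric under reflection, so assume that the left side wins both. Let $i$ own positions $p-1$ and $p+2$, let $j$ own position $p$, and let $o$ own position $p+1$.

Choose $\pi^0,\pi^1,\pi^2$ in the box that differ only in $a_p$, in increasing order. Put
\[
A^t\coloneqq S_{p-1}(\pi^t),\qquad T^t\coloneqq S_p(\pi^t),\qquad L\coloneqq S_{p+1}(\pi^t),\qquad M\coloneqq S_{p+2}(\pi^t).
\]
The spiders $L$ and $M$ do not depend on $t$. The spiders $T^0\subset T^1\subset T^2$ differ by whole legs. The spiders $A^1$ and $A^2$ belong to different nodes, and $A^s$ is joined to $T^t$ if and only if $s\le t$.

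\smallskip
\noindent\emph{Step 1: Every vertex is matched at $P^t\coloneqq A^t\cup T^t\cup L\cup M$.}
Hospitals $j$ and $o$ have shortfall zero by Lemma~\ref{lem:leaf}. If $i$ withholds $M$, the problem becomes contest $p$ at $\pi^t$, which $i$ wins. Its shortfall is therefore at most one. The number of vertices is even, so its shortfall is zero.

\smallskip
Now take new vertices $y_1,y_2,y_3$ of hospital $i$ and $z$ of hospital $j$, forming a path $r-y_1-y_2-y_3-z$ from the root $r$ of $A^1$. For $t=1,2$, let
\[
G^t\coloneqq A^1\cup A^2\cup T^t\cup L\cup M\cup\{y_1,y_2,y_3,z\}.
\]
Each $G^t$ has an odd number of vertices. At each, $o$ has shortfall zero by Lemma~\ref{lem:leaf}, applied with the spider $M$.

\smallskip
\noindent\emph{Step 2: Hospital $j$ has shortfall zero at $G^1$.}
The spider $A^2$ is a component of $G^1$, so $i$ has shortfall at least one. If $i$ withholds $A^2$, $y_1$, and $y_2$, what remains is the disjoint union of $P^1$ and the edge $y_3z$. By Step~1 and separability, all remaining vertices are matched. Hence $i$ has shortfall exactly one.

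If $j$ withholds $z$ and $T^1\setminus T^0$, its remaining vertices lie in the component $T^0\cup L\cup M$. This is contest $p+1$ at $\pi^0$, which $j$ wins. Its shortfall at $G^1$ is therefore at most one. The three shortfalls have an odd sum, so that of $j$ is zero.

\smallskip
\noindent\emph{Step 3: A contradiction at $G^2$.}
Hospital $j$ can withhold the legs in $T^2\setminus T^1$ and obtain $G^1$, so its shortfall is zero. Hospital $i$ can withhold $A^1\cup\{y_1,y_2,y_3\}$, which has a perfect matching, and obtain the disjoint union of $P^2$ and $\{z\}$. Its shortfall is zero by Step~1 and separability. Thus all three shortfalls are zero, although $G^2$ has an odd number of vertices.\qed

\section{Proof of Theorem~\ref{thm:waste}}\label{app:waste}

Put
\[
c\coloneqq500,\qquad C\coloneqq3000,\qquad B\coloneqq5C,\qquad k\coloneqq3B=45{,}000.
\]
Suppose that, for some $m$, the mechanism $f$ selects at least $k$ of the $m$ exchanges at every problem of the form in the theorem. In particular, $m\ge k$. We use three hospitals, and $i,j,o$ always denote these three in some order.

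We first pass to a mechanism in which hospitals report preferences over external edges. We then establish its properties and derive a contradiction.

\subsection{Links and Types}

For each ordered pair $(i,j)$, take three sets $P_{ij},Q_{ij},Q'_{ij}$ of $m$ edges each between $i$ and $j$, with all edges pairwise disjoint. We call these edges \textbf{links} and these sets \textbf{zones}. Let $E_{ij}=E_{ji}$ be the union of the six zones between $i$ and $j$.

A \textbf{type} $\theta$ of hospital $i$ consists of a \textbf{support} $D\subseteq E_{ij}\cup E_{io}$ and a partition of $D$ into \textbf{blocks} and \textbf{ties}. A block $(S,\kappa)$ is a set $S$ with an integer \textbf{quota} $0\le\kappa\le|S|$. A tie is a set of two links. With $\psi_\kappa(x)\coloneqq\kappa-|x-\kappa|$, the \textbf{value} of $X\subseteq D$ is
\[
w_\theta(X)\coloneqq\sum_{\text{blocks }(S,\kappa)}\psi_\kappa(|X\cap S|)-\#\{\text{ties with exactly one link in }X\}.
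\]
A link is \textbf{wanted} if it is a singleton block with quota one, and \textbf{banned} if it is a singleton block with quota zero. When we describe a type, every link of the support that we do not mention is banned. The type \textbf{free on} $U$ has support $U$ and wants all of its links.

Let $q(\theta)$ be the sum of the quotas. A hospital is \textbf{satisfied} if its value is $q(\theta)$, that is, if every quota is met exactly and no tie is split. We have $w_\theta(\varnothing)=0$, and adding or removing a link changes the value by at most one. If $\theta$ has no ties, then $w_\theta(X)\le2q(\theta)-|X|$.

\begin{lemma}[Reduction to types]\label{lem:reduction}
There is a map that selects a set of links for every type profile $\theta$, each lying in the supports of both of its hospitals, with the following properties. Write $z_i(\theta)$ for the selected links of $i$.
\begin{enumerate}[label=(\alph*)]
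\item If the support of $\theta_i'$ is contained in that of $\theta_i$, then
\[
w_{\theta_i}\bigl(z_i(\theta)\bigr)\ge w_{\theta_i}\bigl(z_i(\theta'_i,\theta_{-i})\bigr).
\]
\item If two hospitals are free on the same zone, at least $k$ of its links are selected, whatever the type of the third.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a hospital's ends of links its \emph{terminals}, and identify them with the links. A type $\theta_i$ is represented by additional vertices of $i$, called \emph{helpers}. A block $(S,\kappa)$ has $|S|-\kappa$ helpers, each adjacent to all terminals in $S$. A tie $\{x,y\}$ has two helpers $h,h'$ forming a path $x-h-h'-y$. If $\Gamma$ is the graph on these helpers and the terminals in the support, a direct count in each block and tie gives
\begin{equation}\label{eq:value}
|X|+2\nu(\Gamma-X)-2\nu(\Gamma)=w_{\theta_i}(X)
\end{equation}
for every subset $X$ of the support.

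There are finitely many types. Take layers $1,\dots,N+1$, each containing a fresh copy of the helpers of every type, attached to the same terminals. Give each helper a private neighbor of degree one. Let $\Gamma_i(p,\theta_i)$ be the graph induced by
\begin{itemize}
\item the terminals in the support of $\theta_i$;
\item the helpers of $\theta_i$ in layer $p$, without their private neighbors; and
\item all helpers in layers below $p$, with their private neighbors.
\end{itemize}
A helper with a private neighbor adds exactly one to the matching number, whichever terminals are deleted. Hence \eqref{eq:value} also holds for $\Gamma_i(p,\theta_i)$.

For $\mathbf p\in[N+1]^3$, form the problem in which each hospital $i$ has the graph $\Gamma_i(p_i,\theta_i)$ and the external edges are the links with both ends present. Let $z_i(\mathbf p,\theta)$ be the links of $i$ that $f$ selects, and let $g_i(\mathbf p,\theta)$ be the utility of $i$ minus $2\nu(\Gamma_i(p_i,\theta_i))$. Since $i$ can withhold everything, and by \eqref{eq:value},
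\begin{equation}\label{eq:gain}
0\le g_i(\mathbf p,\theta)\le w_{\theta_i}\bigl(z_i(\mathbf p,\theta)\bigr)\le12m.
\end{equation}
Let $p_i\le N$, and let $\mathbf p^{+i}$ be $\mathbf p$ with $p_i$ raised by one. If the support of $\theta'_i$ is contained in that of $\theta_i$, then $\Gamma_i(p_i,\theta_i')$ is an induced subgraph of $\Gamma_i(p_i+1,\theta_i)$. Strong strategy-proofness gives
\begin{equation}\label{eq:layer}
g_i(\mathbf p^{+i},\theta)\ge w_{\theta_i}\bigl(z_i(\mathbf p,\theta'_i,\theta_{-i})\bigr).
\end{equation}

Taking $\theta'_i=\theta_i$ shows that $g_i$ is nondecreasing in $p_i$. For fixed $i$, $\theta$, and $\mathbf p_{-i}$, it therefore increases at most $12m$ times. If there are $t$ type profiles, at most $36mtN^2$ points $\mathbf p\in[N]^3$ have $g_i(\mathbf p^{+i},\theta)>g_i(\mathbf p,\theta)$ for some $i$ and $\theta$. Choose $N>36mt$, fix any other point $\mathbf p\in[N]^3$, and put $z_i(\theta)\coloneqq z_i(\mathbf p,\theta)$. Part~(a) follows from \eqref{eq:gain} and \eqref{eq:layer}.

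For part~(b), let $i$ and $j$ first have only their terminals in the zone, and let $o$ have $\Gamma_o(p_o,\theta_o)$. Hospital $o$ is isolated, so at least $k$ links are selected by hypothesis. Now enlarge the graph of $i$ to $\Gamma_i(p_i,\theta_i)$, where $\theta_i$ is free on the zone. Since $i$ can withhold the added vertices, strong strategy-proofness and \eqref{eq:value} imply that at least $k$ links are still selected. Enlarge the graph of $j$ in the same way.
\end{proof}

We work with this map from now on. Fix the types of two hospitals and a support $D$ for the third. A set of links is \textbf{attainable} within $D$ if the third hospital receives it under some type whose support is contained in $D$. By part~(a), a type with support $D$ obtains at least the value of every attainable set. The empty set is attainable, so values are nonnegative. Hence a type $\theta$ without ties receives at most $2q(\theta)$ links.

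\subsection{Attainable Sets}

\begin{lemma}[Trimming]\label{lem:trim}
Fix $\theta_j$ and $\theta_o$, and let $D$ be a support for $i$ containing a zone $Q\subseteq E_{ij}$ that is disjoint from the support of $\theta_j$. Let $X$ be attainable within $D$, and let $Y\subseteq X\cap E_{ij}$ with $|Y|\le B$. Then some $X'$ attainable within $D$ satisfies $Y\subseteq X'\subseteq X$ and $|(X'\setminus Y)\cap E_{ij}|\le7$.
\end{lemma}

\begin{proof}
Add at most one link of $X\cap E_{ij}$ to $Y$ to obtain a set $Y^+$ such that $(X\cap E_{ij})\setminus Y^+$ has even size. Let $Z\subseteq Q$ be the set selected when $i$ and $j$ are free on $Q$ and $o$ has type $\theta_o$. Since $|Z|\ge k$, we can choose $V\subseteq Z$ such that $d\coloneqq|V|-|Y^+|\in\{3,4\}$ and $|Z\setminus V|$ is even.

Let $\theta^*$ be the type of $i$ with support $D$ that wants $Y^+\cup V$ and divides each of $(X\cap E_{ij})\setminus Y^+$, $Z\setminus V$, and $X\cap E_{io}$ into ties. If a link of $X\cap E_{io}$ is left over, it is wanted. Let $X'$ be the links of $i$ at $(\theta^*,\theta_j,\theta_o)$. No link of $Q$ is available there, and $X$ has the largest value among sets that avoid $Q$. Since $X'$ has at least this value, it contains $Y^+$, contains no banned link, and splits no tie. Thus $X'\subseteq X$, and $X'\cap E_{ij}$ consists of $Y^+$ and some number $g$ of ties. It suffices to show that $g\le3$.

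Suppose that $g\ge4$. Let $A$ contain one link from each of $d$ of these ties, and let $W$ be the selected links in $E_{jo}$. Define $\theta_j^+$ by adding $Q$ to the support of $\theta_j$ and using the following partition. It has the block $(Y^+\cup A\cup V,|V|)$ and wants the other links of $X'\cap E_{ij}$. It divides $Z\setminus V$ into the same ties as $\theta^*$. It divides $W$ into ties, wanting a link that is left over.

At $(\theta^*,\theta_j^+,\theta_o)$, hospital $j$ is satisfied, because reporting $\theta_j$ would satisfy it. If $x$ links of $A$ are selected, then $|V|-x$ links of $Y^+\cup V$ are selected and at least $d-x$ ties of $\theta^*$ are split. The value of $i$ is therefore at most
\begin{equation}\label{eq:trim}
(|V|-x)-(d-x)+1=|Y^+|+1.
\end{equation}

Now let $i$ report the type $\theta'$ with support $Q$ that wants exactly $Z$. If $j$ were free on $Q$, then $Z$ would be attainable for $i$ and hence would be selected. Thus $Z$ is attainable for $j$ against $(\theta',\theta_o)$, and its value under $\theta_j^+$ is $|V|$. Let $Z'\subseteq Q$ be the links of $i$ at $(\theta',\theta_j^+,\theta_o)$. Links in $E_{jo}$ contribute at most one to the value of $j$, so $w_{\theta_j^+}(Z')\ge|V|-1$. The types $\theta^*$ and $\theta_j^+$ assign the same value to every subset of $Q$. Hence $w_{\theta^*}(Z')\ge|Y^+|+2$, contradicting \eqref{eq:trim} and Lemma~\ref{lem:reduction}(a).
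\end{proof}

Call a type \textbf{small} if it has no ties and its quotas sum to at most $B$.

\begin{lemma}[Supply]\label{lem:supply}
Let $j$ be free on $U\cup U'$, where $U\subseteq E_{ij}$ is a zone and $U'\subseteq E_{jo}$ is a zone or is empty. Let $\theta_o$ be small. There is a set $Z\subseteq U$ with $|Z|\ge B$, depending only on these two types, with the following property. If the support of $\theta_i$ contains $U$ and a second zone of $E_{ij}$, then $\theta_i$ obtains value at least $w_{\theta_i}(Y)-7$ for every $Y\subseteq Z$ with $|Y|\le B$. In particular, if $U$ lies in a block of $\theta_i$ with quota $\kappa\le B$, then $\theta_i$ obtains value at least $\kappa-7$.
\end{lemma}

\begin{proof}
Let $Z$ be the links of $i$ when it is free on $U$. Hospital $j$ could then report the type free on $U$, so it receives at least $k$ links. At most $2B$ of them are shared with $o$, so $|Z|\ge k-2B=B$. Apply Lemma~\ref{lem:trim} to $Z$, with the second zone as $Q$.
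\end{proof}

\subsection{Standard Types}

The \textbf{standard support} of hospital $i$ is
\[
D_i\coloneqq\bigcup_{h\ne i}\bigl(P_{ih}\cup P_{hi}\cup Q_{ih}\cup Q'_{ih}\bigr).
\]
Thus $D_i\cap D_j=P_{ij}\cup P_{ji}$. For $\kappa\le C$, the \textbf{standard types} of $i$ have support $D_i$ and the following blocks, with all other links banned:
\begin{align*}
K_i(\kappa)&:\quad (P_{ij}\cup P_{ji}\cup P_{io}\cup P_{oi},\kappa);\\
S_{ij}(\kappa)&:\quad (P_{ij}\cup P_{ji},\kappa);\\
S^+_{ij}(\kappa)&:\quad (P_{ij}\cup P_{ji},\kappa)\ \text{ and }\ (P_{io},C).
\end{align*}
We also use $S^-_{ij}(\kappa)$, which is $S_{ij}(\kappa)$ with its support reduced to $D_i\cap E_{ij}$. All of these types are small. At a given profile, let $\ell_{ij}$ be the number of selected links in $E_{ij}$, and let $\ell_i\coloneqq\ell_{ij}+\ell_{io}$.

\begin{lemma}[Filling a quota]\label{lem:fill}\leavevmode
\begin{enumerate}[label=(\roman*)]
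\item Let $j$ have type $K_j(\kappa)$. Suppose that either $i$ has type $S_{ij}(\kappa)$ and $o$ has any standard type, or $i$ and $o$ have types $S^+_{ij}(\kappa)$ and $S^+_{oj}(\kappa)$. Then $|\ell_j-\kappa|\le7$, and the values of $i$ and $o$ sum to at most $\kappa+7$.
\item At $(S^+_{ij}(\kappa),K_j(\kappa),K_o(C))$, we have $|\ell_j-\kappa|\le14$ and $|\ell_o-C|\le14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every available link of $E_{io}$ is banned by $i$ or by $o$, so their values sum to at most $\ell_j$. It remains to bound $\ell_j$.

Let $j$ switch to $S^-_{ji}(\kappa)$. If $i$ then reports the type free on $P_{ij}$, Lemma~\ref{lem:supply}, applied to $j$, shows that the number of links between them is within $7$ of $\kappa$. Hence, under its own type, $i$ has value at least $\kappa-7$ after the switch. This value is at most $\psi_\kappa(\ell_{ij})$. In the first case, this is immediate. In the second, the values of $i$ and $o$ sum to at most $\psi_\kappa(\ell_{ij})$, because $o$ has no link with $j$, and the value of $o$ is nonnegative. So $j$ can attain a set of value at least $\kappa-7$. At the original profile, $\psi_\kappa(\ell_j)\ge\kappa-7$.

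(ii) Let either $j$ switch to $S^-_{ji}(\kappa)$ or $o$ switch to $S^-_{oi}(C)$. No link of $E_{jo}$ is then available. If $i$ reports the type free on $P_{ij}\cup P_{io}$, Lemma~\ref{lem:supply}, applied to $j$ and to $o$, gives $|\ell_{ij}-\kappa|\le7$ and $|\ell_{io}-C|\le7$. Under its own type, $i$ therefore has value at least $\kappa+C-14$ after the switch. This requires $|\ell_{ij}-\kappa|\le14$ and $|\ell_{io}-C|\le14$. The hospital that switched can thus attain a value within $14$ of its quota.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Dropping a partner]\label{lem:shed}
Let $o$ have type $K_o(\kappa)$ and let $j$ have a standard type $\theta_j$. Suppose that a set with $x$ links in $E_{io}$ is attainable for $i$ within $D_i$. Then some $X'$ attainable within $D_i$ satisfies
\[
|X'\cap E_{ij}|\le57\qquad\text{and}\qquad\psi_\kappa(|X'\cap E_{io}|)\ge\psi_\kappa(x)-1.
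\]
Consequently, each of $S_{io}(\kappa)$, $S^+_{io}(\kappa)$, and $K_i(\kappa)$ obtains value at least $\psi_\kappa(x)-58$.
\end{lemma}

\begin{proof}
Let $X$ be the given set, and let $F$ be the type of $i$ that is free on $Q_{ij}\cup P_{io}$. Lemma~\ref{lem:supply}, applied to $j$ against $F$ and $K_o(\kappa)$, gives a set $Z\subseteq Q_{ij}$ with $|Z|\ge B$. Choose disjoint $Z_1,Z_2\subseteq Z$ with $|Z_1|=29$ and $|Z_2|=4C$.

Let $\theta^*$ be the type of $i$ with support $D_i$ and blocks
\[
(P_{io}\cup P_{oi},\kappa)\qquad\text{and}\qquad(Z_1\cup Q'_{ij},29)
\]
that divides $X\cap E_{ij}$ into ties, banning a link that is left over. Let $X'$ be the links of $i$ at $(\theta^*,\theta_j,K_o(\kappa))$. Then $w_{\theta^*}(X')\ge w_{\theta^*}(X)\ge\psi_\kappa(x)-1$. The second block is unavailable, so only the first contributes positively. This proves the second inequality.

The set $X'\cap E_{ij}$ consists of $g$ whole ties and $e$ further links, each of which is banned or is half of a tie. We must show that $2g+e\le57$. Put $d\coloneqq\min\{g,29\}$, and let $A$ contain one link from each of $d$ of the whole ties. Let $W$ be the selected links in $E_{jo}$, and put $b\coloneqq|W|$. Let $\theta_j^+$ have support $D_j\cup Q_{ij}\cup Q'_{ij}$ and blocks
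\[
(A\cup Z_1\cup Q'_{ij},d)\qquad\text{and}\qquad(W\cup Z_2,b),
\]
and let it want $(X'\cap E_{ij})\setminus A$. Its quotas sum to the number of links that $j$ received, which is at most $2q(\theta_j)\le4C$. Thus $\theta_j^+$ is small and $b\le4C$. We bound the value of $i$ at $\Theta\coloneqq(\theta^*,\theta_j^+,K_o(\kappa))$ from both sides.

\smallskip
\noindent\emph{Step 1: The value of $i$ at $\Theta$ is at least $\kappa+d-b-14$.}
Let $i$ report $F$. A set of $d$ links from $Z_1$ and $b$ links from $Z_2$ has value $d+b$ under $\theta_j^+$. By Lemma~\ref{lem:supply}, $j$ has value at least $d+b-7$ and $o$ has value at least $\kappa-7$. Let $v_1,v_2,\omega$ count the selected links in $Z_1,Z_2,W$. Let $\beta_1$ and $\beta_2$ count the other selected links in $Q_{ij}$ and in $E_{jo}$, all of which $j$ bans. The two bounds read
\[
|v_1-d|+|v_2+\omega-b|+\beta_1+\beta_2\le7,\qquad|\ell_{io}+\omega+\beta_2-\kappa|\le7.
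\]
Under $\theta^*$, the links of $i$ therefore have value
\[
\psi_\kappa(\ell_{io})+v_1-v_2-\beta_1\ge\kappa-7+v_1-(v_2+\omega)-\beta_1-\beta_2\ge\kappa+d-b-14.
\]

\smallskip
\noindent\emph{Step 2: At $\Theta$, we have $\ell_o\le\kappa+43-d$.}
Let $o$ switch to $S^-_{oi}(\kappa)$, so that no link of $E_{jo}$ is available. If $i$ reports the type free on $Q'_{ij}\cup P_{io}$, Lemma~\ref{lem:supply} gives $|\ell_{ij}-d|\le7$ and $|\ell_{io}-\kappa|\le7$. Hence $\theta^*$ has value at least $\kappa+d-14$ after the switch. Links in $E_{ij}$ contribute at most $29$ to this value, so $\psi_\kappa(\ell_{io})\ge\kappa+d-43$. The value of $o$ at $\Theta$ is at least this number, which proves the claim.

\smallskip
\noindent\emph{Step 3: The value of $i$ at $\Theta$ is at most $\kappa+43-d-b-e$.}
Hospital $j$ is satisfied at $\Theta$, because reporting $\theta_j$ would satisfy it. Suppose that $a$ links of $A$ and $\omega$ links of $W$ are selected. Then $d-a$ links of $Z_1\cup Q'_{ij}$ are selected, and $d-a$ of the ties that meet $A$ are split. Moreover, $b-\omega$ links of $Z_2$ are selected, and $i$ bans them. Each of the $e$ further links is selected and again costs $i$ one unit, since $j$ bans the other half of its tie, if it has one. The value of $i$ is therefore at most
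\[
\ell_{io}+(d-a)-(d-a)-(b-\omega)-e=\ell_o-b-e,
\]
and Step~2 gives the claim.

\smallskip
Steps~1 and~3 give $2d+e\le57$. Thus $d<29$, so $d=g$ and $2g+e\le57$. The last assertion follows because each link in $X'\cap E_{ij}$ changes a value by at most one.
\end{proof}

\subsection{Concluding the Proof}

Say that $i$ is \textbf{served by} $j$ if it has value at least $c-64$ at the profile $(K_i(c),K_j(C),S_{oj}(C))$. The next two lemmas contradict each other, which proves Theorem~\ref{thm:waste}.

\begin{lemma}
No hospital is served by both of the others.
\end{lemma}

\begin{proof}
Fix $j$. Let $s_o$ be the number $\ell_{oj}$ at
\[
\Pi\coloneqq\bigl(S^+_{ij}(c),K_j(c),K_o(C)\bigr),
\]
and define $s_i$ in the same way with $i$ and $o$ interchanged. By Lemma~\ref{lem:fill}(ii), $s_o\le c+14$, so $\psi_c(s_o)\ge s_o-28$. By Lemma~\ref{lem:shed}, hospital $o$ has value at least $s_o-86$ at $(S^+_{ij}(c),K_j(c),S^+_{oj}(c))$. Symmetrically, $i$ has value at least $s_i-86$ at this profile. Lemma~\ref{lem:fill}(i) gives $s_i+s_o\le c+179$. Label the two hospitals so that $s_o\le c/2+90$.

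At $\Pi$, Lemma~\ref{lem:fill}(ii) gives $C-14-s_o\le\ell_{io}\le C+14$, so $\psi_C(\ell_{io})\ge C-14-s_o$. By Lemma~\ref{lem:shed}, hospital $i$ has value at least $C-72-s_o$ at $(S_{io}(C),K_j(c),K_o(C))$. By Lemma~\ref{lem:fill}(i), the value of $j$ there is at most
\[
79+s_o\le c/2+169=419<436=c-64.
\]
Thus $j$ is not served by $o$.
\end{proof}

\begin{lemma}
Some hospital is served by both of the others.
\end{lemma}

\begin{proof}
A standard type written without an argument has quota $C=3000$. For every labeling of the hospitals, let $t_{ij}$ be the number $\ell_{ij}$ at $(S_{ij},K_j,S_{oj})$. By Lemma~\ref{lem:fill}(i),
\begin{equation}\label{eq:contest}
2993\le t_{ij}+t_{oj}\le3007.
\end{equation}
We use the following observation twice, for different labelings. Suppose that, against $K_j$ and $S_{oj}$, one of the types $K_i$ and $S_{ij}$ receives $x$ links with $j$. Then $x\le C+7$ by Lemma~\ref{lem:fill}(i), so $\psi_C(x)\ge x-14$. By Lemma~\ref{lem:shed}, both types obtain value at least $x-72$.

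Fix $j$, and label the others so that $t_{ij}\ge t_{oj}$. Then $t_{ij}\ge1497$ and $t_{oj}\le1503$. We show that $t_{io}$ is also large.

Against $S_{ij}$ and $K_j$, the type $S_{oj}$ has value at most $t_{oj}$. By the observation, $\ell_{oj}\le1503+72=1575$ at $(S_{ij},K_j,K_o)$. Lemma~\ref{lem:fill}(i) then gives $1418\le\ell_{ij}\le3007$ at that profile.

By Lemma~\ref{lem:shed}, hospital $i$ has value at least $1360$ at $(S^+_{ij},K_j,K_o)$, so $\ell_{ij}+\ell_{io}\ge1360$ there. Lemma~\ref{lem:fill}(ii) gives $|\ell_{ij}-\ell_{io}|=|\ell_j-\ell_o|\le28$ and $\ell_{io}\le3014$. Hence $666\le\ell_{io}\le3014$.

By Lemma~\ref{lem:shed} again, $i$ has value at least $608$ at $(S_{io},K_j,K_o)$. By Lemma~\ref{lem:fill}(i), $j$ has value at most $3007-608=2399$ there. The observation gives $t_{jo}\le2399+72=2471$, and \eqref{eq:contest} gives $t_{io}\ge522$.

Now let $h$ be either $j$ or $o$, and let $h'$ be the other. Against $K_h$ and $S_{h'h}$, hospital $i$ can attain $t_{ih}$ links with $h$, where $522\le t_{ih}\le3007$. By Lemma~\ref{lem:shed}, it can attain a set with at least $521$ links with $h$ and at most $57$ with $h'$. By Lemma~\ref{lem:trim}, with the zone $Q_{ih}$, it can attain a set with between $c$ and $c+7$ links with $h$ and at most $57$ with $h'$. This set has value at least $c-64$ under $K_i(c)$. Thus $i$ is served by both $j$ and $o$.
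\end{proof}

\end{document}
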